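\documentclass{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\hat{\CC}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Maximal valence of logharmonic polynomials]{The maximal valence of logharmonic polynomials: sharp asymptotics in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Hengartner asked for the maximal valence $V(n,m)$ of the logharmonic polynomials $p(z)\ol{q(z)}$ with $\deg p=n$ and $\deg q=m$. We prove that
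\[
(m+2)n-3m\le V(n,m)\le (m+2)n+2m-\gcd(m,n)
\]
for all $n\ge m\ge1$. This determines $V(n,m)$ up to a factor $1+O(1/n)$, uniformly in $m$. In particular $V(n,n)\sim n^2$, which is half of the best previous upper bound. The upper estimate comes from an inequality for the equation $r=\ol s$ on a compact Riemann surface, which we deduce from the slice-Bennequin inequality. The same inequality bounds the number of nondegenerate zeros of a polyanalytic polynomial in terms of the degrees of its individual coefficients.
\end{abstract}

\subjclass[2020]{30C55, 57K10, 14H50}

\maketitle

\section{Introduction}

A \emph{logharmonic polynomial} is a function $f(z)=p(z)\ol{q(z)}$, where $p$ and $q$ are analytic polynomials. Its \emph{valence} is the largest number of preimages of a point $w\in\CC$. The valence is finite whenever $p$ is not a constant multiple of $q$ \cite{AH}, and we write $V(n,m)$ for its maximum over all such pairs with $\deg p=n$ and $\deg q=m$. Conjugating $f$ interchanges $p$ and $q$, so we always assume $n\ge m\ge1$. The following problem dates from 2000; see \cite{BH}, \cite{AH}, \cite{KLP}.

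\begin{prob}[Hengartner]\label{prob:H}
Find $V(n,m)$.
\end{prob}

Abdulhadi and Hengartner \cite{AH} obtained $V(n,m)\le(n+m)^2$ from B\'ezout's theorem. Khavinson, Lundberg, and Perry \cite{KLP} lowered this to
\begin{equation}\label{eq:KLP}
V(n,m)\le n^2+m^2,
\end{equation}
and they used anti-holomorphic dynamics to prove $V(n,1)\le 3n-1$. Lazebnik and Lundberg \cite{LL} showed that the latter bound is attained, which completed the proof of a conjecture of Bshouty and Hengartner \cite{BH}.

For $m\ge2$, the expectation expressed in \cite{KLP} was that $V(n,m)$ is of order $n$ when $m$ is fixed, and of order $n^2$ when $m$ is comparable to $n$. The first half of this follows from a recent theorem of Lundberg, Rosen, and Zhang \cite{LRZ} on general polynomials in $z$ and $\ol z$, which gives
\begin{equation}\label{eq:LRZ}
V(n,m)\le(4m+1)n-5m\qquad(n>m).
\end{equation}
Their bound is asymptotically sharp for general polynomials, but their examples are not logharmonic. Moreover, for large degrees with $n/m$ close to a constant below $2+\sqrt3$, it is weaker than \eqref{eq:KLP}.

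Our main result gives the asymptotic answer to Problem \ref{prob:H} in all ranges of the degrees at once.

\begin{thm}\label{thm:main}
For all $n\ge m\ge1$,
\[
(m+2)n-3m\ \le\ V(n,m)\ \le\ (m+2)n+2m-\gcd(m,n).
\]
\end{thm}

Thus $V(n,m)=(m+2)n\,(1+O(1/n))$, with an absolute implied constant. For fixed $m$ the growth rate in $n$ is exactly $m+2$. If $m/n\to\lambda\in(0,1]$, then $V(n,m)/n^2\to\lambda$. This confirms the quadratic growth predicted in \cite{KLP} and identifies the constant, for which \eqref{eq:KLP} and \eqref{eq:LRZ} give only the upper bound $\min(1+\lambda^2,4\lambda)$. For equal degrees we can narrow the gap further.

\begin{thm}\label{thm:diag}
For all $n\ge2$ we have $n^2+n+2\le V(n,n)\le n^2+3n$. In particular, by \eqref{eq:KLP}, $V(2,2)=8$.
\end{thm}

We do not determine $V(n,m)$ exactly in general: the two sides in Theorem \ref{thm:main} differ by $5m-\gcd(m,n)$.

\subsection{Polyanalytic polynomials with prescribed degrees}

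A second problem in \cite[Problem 1.9]{KLP} concerns polyanalytic polynomials
\[
P(z,\ol z)=\sum_{k=0}^m p_k(z)\ol z^k
\]
and asks for an estimate in terms of the degrees of the coefficients $p_k$. The bounds of \cite{KLP} and \cite{LRZ} involve only the largest of these degrees. The next theorem uses all of them. A zero is called \emph{nondegenerate} if the real Jacobian does not vanish there.

\begin{thm}\label{thm:poly}
Let $n_0,\dots,n_m$ be nonnegative integers with $n:=\max_k n_k\ge m\ge1$, and let $(\hat n_k)$ be the least concave majorant of the sequence $(n_k)$. If $\deg p_k\le n_k$ for every $k$, then $P(z,\ol z)$ has at most
\[
4(\hat n_1+\dots+\hat n_{m-1})+5n-m
\]
nondegenerate zeros.
\end{thm}

When all the $n_k$ are equal, this exceeds the bound of \cite{LRZ} by $4m$. When $n_k\le n(1-k/m)$ it gives $(2m+3)n-m$, so the leading term is halved. Remark \ref{rmk:triangle} shows that $2mn$ is the correct leading term in that case.

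\subsection{An inequality for pairs of meromorphic functions}

Both upper bounds are consequences of one inequality. Let $r,s$ be nonconstant meromorphic functions without a common pole on a compact connected Riemann surface $X$. Let $X^\circ$ be the surface $X$ with the poles of $r$ and $s$ removed. We call $(r,s)$ a \emph{nodal pair} if the map $(r,s):X^\circ\to\CC^2$ is an immersion with finitely many self-intersections, and any two sheets through the same point are transverse.

For such a pair, let $z_1,\dots,z_n$ be the solutions of $r(z)=x$ and put
\[
D_r(x)=\prod_{i\ne j}\bigl(s(z_i)-s(z_j)\bigr).
\]
This is a nonzero rational function of $x$, and it is bounded near $\infty$. Let $e_r\ge0$ be its order of vanishing at $\infty$. Define $D_s$ and $e_s$ by interchanging $r$ and $s$. A solution of $r=\ol s$ in $X^\circ$ is nondegenerate exactly when $|r'|\ne|s'|$ there.

\begin{thm}\label{thm:key}
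Let $(r,s)$ be a nodal pair with $\deg r=n\ge\deg s=m$. Then the number of nondegenerate solutions of $r(z)=\ol{s(z)}$ is at most
\[
2mn+2n-\chi(X^\circ)-e_r-e_s .
\]
\end{thm}

The point is that $e_r$ and $e_s$ are \emph{subtracted}: a singularity of the curve $(r,s)$ at infinity lowers the number of solutions. For $r=p$ and $s=1/q$ we have $e_r\ge m(n-1)$, which cancels essentially half of the term $2mn$. This is a counterpart, for multivalued maps, of the observation in \cite{KLP} that the multiple critical point at infinity counts only once in Fatou's theorem.

\subsection{Proof techniques}

We build on the topological idea of \cite{LRZ}. There, a smooth curve in $\hC\times\hC$ is sent to $\CC\mathbb P^2$ by the map $(x,y)\mapsto(x+\ol y,\,x\ol y)$. The non-real intersections of the curve with its reflection become positive double points, and the Thom conjecture, proved by Kronheimer and Mrowka, bounds their number from below. This map, the immersion property, and the positivity of these double points are all taken from \cite{LRZ}.

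We apply the map instead to the singular curve $(p,1/q)$. Its nodes become \emph{negative} double points, which turn out to cost nothing. To make use of the singularity at infinity, we work in a ball and replace the Thom conjecture by Rudolph's slice-Bennequin inequality \cite{R}. The boundary link has $n$ strands running one way and $m$ strands running the other way. Attaching $m$ bands turns it into a closed braid whose exponent sum contains $e_r+e_s$.

The examples combine Wilmshurst's two pencils of lines \cite{W} with the flower-shaped lemniscates used by Orevkov and Pakovich \cite{OP} for a different intersection problem. The passage from a harmonic to a logharmonic polynomial by perturbation, used for Theorem \ref{thm:diag}, appears for $m=1$ in \cite{LL}.

\subsection{Outline of the paper}

Section \ref{sec:key} collects the facts on braids that we need and then proves Theorem \ref{thm:key}. In Section \ref{sec:upper} we deduce the upper bounds of Theorems \ref{thm:main}, \ref{thm:diag}, and \ref{thm:poly}. The lower bounds are proved in Section \ref{sec:examples}.

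\section{Closed braids and the equation $r=\ol s$}\label{sec:key}

\subsection{Preliminaries}

\subsubsection{The slice-Bennequin inequality}

Balls in $\CC^2$ carry the complex orientation. A loop $\theta\mapsto\{y_1(\theta),\dots,y_k(\theta)\}$, $0\le\theta\le2\pi$, of $k$-element subsets of $\CC$ determines a braid $\alpha$ in the braid group $B_k$, up to conjugacy. Its \emph{closure} is the link traced by the points $(e^{i\theta},y_j(\theta))$ on the boundary of a bidisk, oriented by increasing $\theta$. Its \emph{exponent sum} $e(\alpha)$ is the winding number of $\prod_{i\ne j}(y_i-y_j)$. Multiplying all the $y_j$ by $e^{i\theta}$ adds a positive full twist, which has exponent sum $k(k-1)$.

The following theorem of Rudolph \cite{R} rests on the work of Kronheimer and Mrowka \cite{KM}.

\begin{lemma}[slice-Bennequin inequality]\label{lem:SB}
Let $F$ be a compact oriented surface without closed components, smoothly and properly embedded in the $4$-ball. If $\partial F$ is the closure of $\alpha\in B_k$, then $-\chi(F)\ge e(\alpha)-k$.
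\end{lemma}

\subsubsection{Surfaces with double points}

We need a version for immersed surfaces. The device of pushing a double point to the boundary is standard; compare \cite{OS}.

\begin{lemma}\label{lem:immersed}
Let $F$ be a compact connected oriented surface, properly immersed in the $4$-ball and embedded near its boundary. Suppose that $F$ has finitely many self-intersections and that any two sheets through the same point are transverse. Let $\delta$ be the number of pairs of sheets that meet positively. If $\partial F$ is the closure of $\alpha\in B_k$, then
\[
2\delta-\chi(F)\ge e(\alpha)-k .
\]
\end{lemma}

\begin{proof}
After a small perturbation all self-intersections are double points, and $\delta$ is unchanged. At each positive double point, replace the two intersecting disks by an annulus, respecting orientations. Each replacement lowers $\chi(F)$ by $2$, so we may assume $\delta=0$.

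Now take a negative double point. Join one of its preimages to $\partial F$ by an embedded arc in $F$ that avoids all other preimages of double points. Delete from the ball a thin neighborhood of the image of this arc. What remains is again a ball. The surface loses a notch at its boundary and an open disk on the other sheet. It therefore stays connected, and $-\chi(F)$ increases by $1$.

The new boundary is the connected sum of the old one with the mirror image of the link of the double point, that is, with a positive Hopf link. Conjugate $\alpha$ so that its last strand lies on the component where the sum is formed. The new boundary is then the closure of $\alpha\sigma_k^2\in B_{k+1}$, where $\sigma_k$ is the last standard generator. Hence $e(\alpha)-k$ also increases by $1$. We remove all negative double points in this way and apply Lemma \ref{lem:SB}.
\end{proof}

\subsubsection{Cancelling oppositely oriented strands}

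Band moves between opposite strands of a full twist are familiar in knot theory; see for instance \cite{MMSW}. We use the following form.

\begin{lemma}\label{lem:bands}
Let $n\ge m$, $\beta\in B_n$, and $\beta'\in B_m$. Place $\beta$ and $\beta'$ side by side, add a positive full twist on all $n+m$ strands, take the closure, and reverse the orientation of the last $m$ strands. The resulting link can be changed by $m$ oriented band moves into the closure of a braid $\alpha\in B_n$ with
\[
e(\alpha)=e(\beta)+e(\beta')+(n-m)(n-m-1).
\]
\end{lemma}

\begin{proof}
Draw the strands vertically, with $\beta$ to the left of $\beta'$ and the full twist above both. Just below the twist, join strand $n+1-j$ to strand $n+j$ by a flat band, successively for $j=1,\dots,m$. The two strands point in opposite directions, so each move is oriented. The moves create $m$ nested caps on top of $\beta$ and $\beta'$, and $m$ nested cups under the twist.

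Up to isotopy a full twist commutes with every tangle, as one sees by turning the tangle once about the vertical axis. The cups therefore slide up through the twist and leave behind a full twist on the first $n-m$ strands only. Slide them further, around the closure, until they reach the bottom of $\beta$ and $\beta'$. The last $m$ strands of $\beta$ are now closed up on the right, passing through $\beta'$.

Finally, slide $\beta'$ over the caps. This rotates it by a half-turn in the plane of the diagram, which preserves the sign of each crossing, and it becomes an upward oriented braid $\beta''$ on the last $m$ strands of $\beta$. The diagram is now the closure of the $n$-strand braid composed of $\beta$, $\beta''$, and a full twist on $n-m$ strands.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

\emph{Step 1. General position.}
Replacing $r$ by $r-c$, with $c\in\CC$, changes neither the hypotheses nor $X^\circ$, $e_r$, $e_s$. Any finite set of nondegenerate solutions persists when $c$ is small. We may therefore assume the following.
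\begin{itemize}
\item[(a)] The finite sets $E_1=\{\ol{s(z)}:r(z)=\infty\}$ and $E_2=\{r(z):s(z)=\infty\}$ are disjoint.
\item[(b)] No self-intersection of $(r,s)$ occurs at a solution of $r=\ol s$.
\item[(c)] All solutions $(z,\zeta)\in X^\circ\times X^\circ$ of the system
\begin{equation}\label{eq:system}
r(z)=\ol{s(\zeta)},\qquad s(z)=\ol{r(\zeta)}
\end{equation}
are nondegenerate.
\end{itemize}
Indeed, (a) and (b) exclude only finitely many $c$. For (c), give the second factor the conjugate complex structure. Then $(z,\zeta)\mapsto(r(z)-\ol{s(\zeta)},\,\ol{r(\zeta)}-s(z))$ is a regular map from a smooth affine surface to $\CC^2$, so its critical values lie in the zero set of a nonzero polynomial. Such a polynomial cannot vanish at $(c,\ol c)$ for all $c$ in an open set.

The solutions of \eqref{eq:system} are the intersections of the parametrized complex curves
\[
\Gamma_1:z\mapsto(r(z),s(z)),\qquad \Gamma_2:\zeta\mapsto\bigl(\ol{s(\zeta)},\ol{r(\zeta)}\bigr)
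\]
in $\hC\times\hC$, whose intersection number is $n^2+m^2$. By (a) they do not meet outside $\CC^2$, and by (c) they are transverse. So \eqref{eq:system} has exactly $n^2+m^2$ solutions.

The solutions with $z=\zeta$ are the solutions of $r=\ol s$, and (c) says that $|r'|\ne|s'|$ at each of them. Let $N$ be their number. The remaining solutions come in pairs $(z,\zeta)$, $(\zeta,z)$. If $\delta$ is the number of these pairs, then
\begin{equation}\label{eq:bezout}
N+2\delta=n^2+m^2 .
\end{equation}

\emph{Step 2. An immersed surface.}
Let $\pi(x,y)=(x+y,xy)$. The fibers of $\pi$ are the sets $\{(x,y),(y,x)\}$, and $\pi$ is locally biholomorphic off the diagonal. Define
\[
\Phi=\pi(r,\ol s):X^\circ\to\CC^2 .
\]
Where $r\ne\ol s$, this map is an immersion because $(r,s)$ is one. Where $r=\ol s$, the differential $dr+d\ol s$ of the first coordinate is injective because $|r'|\ne|s'|$. Thus $\Phi$ is an immersion.

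Suppose $\Phi(z)=\Phi(\zeta)$ with $z\ne\zeta$. By (b), $r\ne\ol s$ at both points, and exactly one of two cases occurs. In both we use the map $\kappa(x,y)=(x,\ol y)$, which reverses the orientation of $\CC^2$.
\begin{itemize}
\item[(i)] We have $\Gamma_1(z)=\Gamma_1(\zeta)$. The two sheets of $\Phi$ are the images under $\pi\circ\kappa$ of two transverse sheets of $\Gamma_1$, both with their complex orientations. They meet transversally and \emph{negatively}.
\item[(ii)] The pair $(z,\zeta)$ solves \eqref{eq:system}. Near $\zeta$ write $\Phi=\pi(\ol s,r)=\pi\circ\kappa\circ\Gamma_2$. The two sheets are the images under $\pi\circ\kappa$ of transverse sheets of $\Gamma_1$ and $\Gamma_2$. The orientation of $X$ is opposite to the complex orientation of $\Gamma_2$, so these sheets meet transversally and \emph{positively}.
\end{itemize}
Hence $\Phi$ has finitely many self-intersections, and exactly $\delta$ pairs of sheets meet positively.

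\emph{Step 3. A ball.}
Let $\lambda>0$ act on the target by $(A,B)\mapsto(\lambda A,\lambda^2B)$, so that $\pi$ carries ordinary dilations to these weighted dilations. The function $\pi(x,y)\mapsto\max(|x|,|y|)$ is homogeneous of degree one, and it is smooth where $|x|\ne|y|$. Using a dilation-invariant cutoff, choose a smooth, positive, homogeneous function $\rho$ of degree one on $\CC^2\setminus\{0\}$ such that
\[
\rho(\pi(x,y))=|x|\qquad\text{whenever } x\ne0,\ |y|\le|x|/2 .
\]
Put $\rho(0)=0$. Every dilation orbit crosses $\{\rho=R\}$ once and transversally, so $\mathcal B=\{\rho\le R\}$ is a smooth $4$-ball. Its boundary contains the image under $\pi$ of the solid torus $T=\{|x|=R,\ |y|\le R/2\}$.

To identify this embedding, consider $\pi_t(x,y)=(x+ty,xy)$ for $0\le t\le1$. Each $\pi_t$ respects the dilations and embeds the cone $\{x\ne0,\ |y|\le|x|/2\}$. Projecting to $\partial\mathcal B$ along dilation orbits, we obtain an isotopy of embeddings of $T$ from $\pi$ to $\pi_0(x,y)=(x,xy)$. Consequently, if a link in $T$ is traced by points $(Re^{i\theta},y_j(\theta))$, then its image in $\partial\mathcal B$ is the closure of the braid $\{y_j(\theta)\}$ \emph{with one positive full twist added}.

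\emph{Step 4. The boundary link.}
Near each puncture of $X^\circ$, one of $r,s$ tends to infinity and the other is bounded. So for large $R$,
\[
S:=\Phi^{-1}(\mathcal B)=\{|r|\le R,\ |s|\le R\}
\]
is a compact connected surface with $\chi(S)=\chi(X^\circ)$. The map $\Phi$ immerses $S$ properly in $\mathcal B$, with all self-intersections in the interior. In the coordinates $(x,y)$ on $T$, with $x=Re^{i\theta}$, the boundary link has two parts.

On $\{|r|=R\}$ we have $x=r$ and $y=\ol s$. This part is a braid $\beta$ with $n$ strands, and $\theta$ increases in the direction of the boundary orientation. Here $\prod_{i\ne j}(y_i-y_j)=\ol{D_r(x)}$, so $e(\beta)=e_r$.

On $\{|s|=R\}$ we have $x=\ol s$ and $y=r$. This part is a braid $\beta'$ with $m$ strands, and $\theta$ \emph{decreases} in the direction of the boundary orientation. Here $\prod_{i\ne j}(y_i-y_j)=D_s(\ol x)$, so $e(\beta')=e_s$.

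The strands of $\beta$ stay close to $E_1$, and those of $\beta'$ stay close to $E_2$. By (a), we can enclose $E_1$ and $E_2$ in disjoint closed topological disks. An isotopy of the $y$-disk, independent of $\theta$, then places $\beta$ and $\beta'$ side by side. By Step 3, $\Phi(\partial S)$ is the link described in Lemma \ref{lem:bands}.

\emph{Step 5. Conclusion.}
Attach the $m$ bands of Lemma \ref{lem:bands} in a collar of $\partial\mathcal B$. We obtain a connected oriented immersed surface of Euler characteristic $\chi(X^\circ)-m$, with the same self-intersections as before. It is bounded by a closed braid on $n$ strands, and Lemma \ref{lem:immersed} gives
\[
2\delta-\chi(X^\circ)+m\ \ge\ e_r+e_s+(n-m)(n-m-1)-n .
\]
Substituting $2\delta=n^2+m^2-N$ from \eqref{eq:bezout}, we find $N\le 2mn+2n-\chi(X^\circ)-e_r-e_s$. \qed

\section{The upper bounds}\label{sec:upper}

\subsection{Logharmonic polynomials}

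Theorem \ref{thm:key} counts only nondegenerate solutions. As in \cite{KLP}, we reduce to these by a result of Bergweiler and Eremenko \cite[Prop.~3]{BE}.

\begin{lemma}\label{lem:BE}
Let $h$ be a complex-valued harmonic function on a plane domain, and suppose that no point has more than $\mu<\infty$ preimages under $h$. Then the points with exactly $\mu$ preimages form an open set.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:diag}]
Write $V=V(n,m)$, which is finite by \eqref{eq:KLP}, and $d=\gcd(m,n)$. We may assume $V>2n$, since otherwise there is nothing to prove. Choose $p,q,w$ such that $p\ol q=w$ has $V$ solutions. For $w=0$ there are at most $n+m\le2n$ solutions, so $w\ne0$, and after rescaling $p$ we have $w=1$.

\emph{Step 1. Making the solutions nondegenerate.}
No polynomial $p-c$ is a constant multiple of $q$. Indeed, suppose $p=\lambda q+c$. Then $\lambda c\ne0$, so by \eqref{eq:KLP} the equation $(\lambda u+c)\ol u=1$ has at most two solutions $u$. This would give $V\le2n$.

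The function $h=p-1/\ol q$ is harmonic off the zeros of $q$, and $h=c$ is equivalent to $(p-c)\ol q=1$. So every $c$ has at most $V$ preimages under $h$, and $0$ has exactly $V$. By Lemma \ref{lem:BE} and Sard's theorem, some regular value $c$ has $V$ preimages. Replacing $p$ by $p-c$, we may assume that $p=1/\ol q$ has $V$ nondegenerate solutions.

\emph{Step 2. Making the pair nodal.}
Consider the polynomial map
\[
G(z,\zeta)=\left(\frac{p(z)-p(\zeta)}{z-\zeta},\ \frac{q(z)-q(\zeta)}{z-\zeta}\right).
\]
Replacing $(p,q)$ by $(p+az,q+bz)$ adds the constant $(a,b)$ to $G$. For small $(a,b)$ this preserves the degrees and the $V$ nondegenerate solutions. By Sard's theorem we can thus arrange that $0$ is a regular value of $G$ and does not lie on the curve $G(z,z)=(p'(z),q'(z))$.

Then $(p,q)$ is an immersion. Its self-intersections correspond to the zeros of $G$, which are isolated and hence finite in number. At such a zero the Jacobian of $G$ equals $-(p'(z)q'(\zeta)-q'(z)p'(\zeta))/(z-\zeta)^2$, so the two sheets are transverse. Therefore $r=p$ and $s=1/q$ form a nodal pair on $X=\hC$.

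\emph{Step 3. The singularity at infinity.}
The surface $X^\circ$ is the plane minus the zeros of $q$, so $-\chi(X^\circ)\le m-1$. Choose a local coordinate $t$ at $\infty$ in which $p=t^{-n}$. Then $s=c_mt^m+c_{m+1}t^{m+1}+\cdots$, and the fibers of $r$ near $\infty$ are the sets $\{\omega t:\omega^n=1\}$. Since $1/x=t^n$,
\[
e_r=\sum_{\omega^n=1,\ \omega\ne1}\operatorname{ord}_{t=0}\bigl(s(t)-s(\omega t)\bigr).
\]
Every term is at least $m$, and the $d-1$ terms with $\omega^m=1$ are at least $m+1$. Hence $e_r\ge m(n-1)+d-1$. Since $e_s\ge0$, Theorem \ref{thm:key} yields
\[
V\le 2mn+2n+(m-1)-m(n-1)-(d-1)=(m+2)n+2m-d .
\]
For $m=n$ the right side is $n^2+3n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Nondegenerate zeros persist under perturbation, so we may take $P(z,w)=\sum p_k(z)w^k$ to be generic among the polynomials with $\deg p_k\le n_k$. In particular $\deg p_k=n_k$.

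This linear system contains $1$ and $w^m$, so it has no base points on $\CC\times\hC$. It also contains $w$ and some monomial $zw^k$, so the map that it defines has a two-dimensional image. By Bertini's theorems, the curve $C\subset\CC\times\hC$ defined by $P=0$ is smooth and irreducible. Let $X$ be its smooth compactification. On $X$, the function $z$ has degree $m$ and $w$ has degree $n$. The nondegenerate zeros of $P(z,\ol z)$ are nondegenerate solutions of $w=\ol z$ on $X$.

Put $s=z$ and $r=w/(1+\eps w)$. We choose $\eps\ne0$ small enough that these solutions persist as solutions of $r=\ol s$. Avoiding finitely many values of $\eps$, we also arrange that $r$ and $s$ have no common pole and that $P(z,-1/\eps)$ has degree $n$. The map $(r,s)$ embeds $X^\circ$, so the pair is nodal.

Let $w_1,\dots,w_m$ be the roots of $P(z,\cdot)$, and let $D$ be the degree of the discriminant
\[
\Disc(z)=p_m(z)^{2m-2}\prod_{i<j}(w_i-w_j)^2 .
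\]
Since $C$ is smooth, $D$ is the total branching number of the $m$-sheeted covering $z:C\to\CC$. Thus $\chi(C)=m-D$, and removing the poles of $r$ gives $-\chi(X^\circ)\le D+n-m$. Furthermore,
\[
D_s(z)=\prod_{i\ne j}\frac{w_i-w_j}{(1+\eps w_i)(1+\eps w_j)}
=\pm\frac{\Disc(z)}{\bigl(\eps^mP(z,-1/\eps)\bigr)^{2m-2}},
\]
so $e_s=(2m-2)n-D$. By Theorem \ref{thm:key}, the number of nondegenerate zeros is at most
\[
2mn+2n+(D+n-m)-(2m-2)n+D=2D+5n-m .
\]

It remains to estimate $D$. By the Newton--Puiseux theorem, the roots can be numbered so that $|w_k|\asymp|z|^{\mu_k}$ as $z\to\infty$, where $\mu_k=\hat n_{k-1}-\hat n_k$ is nondecreasing in $k$. Since $\hat n_m=n_m$,
\[
D\le(2m-2)n_m+2\sum_{k=1}^m(k-1)\mu_k=2(\hat n_1+\dots+\hat n_{m-1}).
\]
This completes the proof. \qed

\begin{remark}\label{rmk:triangle}
Let $n_k=\lfloor n(1-k/m)\rfloor$ with $n\ge m(m-1)$, so that $n_k\ge k$ for $k<m$. As in the examples of \cite{LRZ}, take a real polynomial $B$ of degree $m-1$ with simple positive roots. Then $P=B(|z|^2)+\eps z^n$ satisfies $\deg p_k\le n_k$. For small $\eps>0$ it has $m-1$ nondegenerate zeros on each of the $2n$ rays $\im z^n=0$. This gives $(2m-2)n$ zeros, against the upper bound $(2m+3)n-m$.
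\end{remark}

\section{Examples with many preimages}\label{sec:examples}

We use two elementary facts. First, if smooth maps of the plane converge in $C^1$ on compact sets, then near each nondegenerate zero of the limit the maps eventually have a nondegenerate zero. All limits below are in this sense.

The second fact underlies Wilmshurst's examples \cite{W}. Take $k$ lines through one point and $l$ lines through another. If no line of the first family is parallel to a line of the second, and no line contains both points, then the two families cross transversally at $kl$ distinct points.

\subsection{The lower bound in Theorem \ref{thm:main}}

\begin{prop}
For all $n\ge m\ge1$ we have $V(n,m)\ge(m+2)n-3m$.
\end{prop}

\begin{proof}
Let $q(z)=z^m-1$ and $h_t(z)=e^{i\alpha}(z-ta)^n$, where $\alpha\in[0,\pi]$, $a\in\CC$, and $t\ge0$ will be chosen below. We first count solutions of the real system
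\begin{equation}\label{eq:flower}
|q|^2-1=0,\qquad \im(h_t\ol q)=0 .
\end{equation}

\emph{Step 1. Solutions on the petals.}
Away from the origin, the lemniscate $|q|=1$ consists of the $m$ smooth arcs
\[
z=\bigl(2\cos\tfrac\theta2\bigr)^{1/m}\exp\frac{i(\theta+4\pi j)}{2m},\qquad -\pi<\theta<\pi,\quad j=1,\dots,m,
\]
on which $q=e^{i\theta}$. Along the $j$th arc,
\[
\arg(h_0\ol q)=\alpha+\frac{2\pi nj}{m}+\Bigl(\frac{n}{2m}-1\Bigr)\theta .
\]
If $n>2m$, this argument sweeps out an interval of length $(n/m-2)\pi$ at nonzero speed. Each multiple of $\pi$ in that interval gives a nondegenerate solution of \eqref{eq:flower} with $t=0$. The total number of these solutions has mean value $n-2m$ over $\alpha\in[0,\pi]$. So for a set of $\alpha$ of positive measure there are at least $n-2m$ nonzero nondegenerate solutions. The same statement holds trivially if $n\le2m$.

Fix such an $\alpha$ for which the lines $\re\zeta^m=0$ are all different from the lines $\im(e^{i\alpha}\zeta^n)=0$. Then fix $a$ on none of these lines.

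\emph{Step 2. Solutions near the origin.}
Put $z=t\zeta$ and divide the two equations in \eqref{eq:flower} by $t^m$ and $t^n$, respectively. As $t\to0$ they converge to
\[
-2\re\zeta^m=0,\qquad -\im\bigl(e^{i\alpha}(\zeta-a)^n\bigr)=0 .
\]
This system has $mn$ nondegenerate solutions. Together with Step 1, this shows that for some small $t>0$ the system \eqref{eq:flower} has at least $mn+n-2m$ nondegenerate solutions. Fix this $t$.

\emph{Step 3. The logharmonic polynomial.}
Let $p=q+\eps h_t$ with $\eps>0$ small. Then $p$ has degree $n$. It is not a multiple of $q$, because the only zero of $h_t$ is close to the origin. The equation $p\ol q=1$ is equivalent to
\[
|q|^2-1+\eps\re(h_t\ol q)=0,\qquad \im(h_t\ol q)=0 .
\]
This converges to \eqref{eq:flower} as $\eps\to0$, which gives at least $mn+n-2m$ solutions in a fixed disk.

If $n>m$, put also $z=L\zeta$ with $L=\eps^{-1/(n-m)}$. Then
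\[
L^{-2m}(p\ol q-1)\longrightarrow|\zeta|^{2m}\bigl(1+e^{i\alpha}\zeta^{n-m}\bigr).
\]
The limit has $n-m$ nondegenerate zeros on the unit circle, and these give $n-m$ further solutions, with $|z|\sim L$. The total is at least $(m+2)n-3m$.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:diag}}

\begin{prop}
For all $n\ge2$ we have $V(n,n)\ge n^2+n+2$.
\end{prop}

\begin{proof}
Choose $a\in\CC$ with $a^n$ neither real nor purely imaginary, and put
\[
u(\zeta)=\tfrac12\bigl((\zeta-a)^n+\zeta^n\bigr),\qquad v(\zeta)=\tfrac12\bigl((\zeta-a)^n-\zeta^n\bigr).
\]
Then $u$ is monic of degree $n$ and $v$ has degree $n-1$. The harmonic polynomial
\[
u-\ol v=\re\zeta^n+i\im(\zeta-a)^n
\]
has $n^2$ nondegenerate zeros, at the crossings of two families of $n$ lines.

Write the leading coefficient of $v$ as $nz_0^{1-n}$ and put $k_0=(n-1)z_0^{-n}$. For real $\eps$ near $0$ and complex $k$ near $k_0$, define
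\[
p(z)=\eps+\eps^nu(z/\eps),\qquad q(z)=1-\eps^{n-1}v(z/\eps)+kz^n .
\]
These expressions are polynomials in $z,\eps,k$. At $(\eps,k)=(0,k_0)$ they reduce to
\[
p_0(z)=z^n,\qquad q_0(z)=1-n(z/z_0)^{n-1}+(n-1)(z/z_0)^n .
\]
The polynomial $q_0$ has a double zero at $z_0$. Its only other possible critical point is $0$, where $q_0=1$. So its remaining $n-2$ zeros are simple and nonzero.

Let $c=c(\eps,k)$ be the critical point of $q$ near $z_0$. At $(0,k_0)$ the function $p(c)\ol{q(c)}-\eps$ vanishes, and its differential with respect to $k$ is $|z_0|^{2n}\,d\ol k$. By the implicit function theorem we can choose $k=k(\eps)\to k_0$ smoothly so that
\begin{equation}\label{eq:tuned}
p(c)\ol{q(c)}=\eps .
\end{equation}
For small $\eps>0$, both $p$ and $q$ have degree $n$, and they are not proportional. We count the solutions of $p\ol q=\eps$ in three places.

Near the origin, put $z=\eps\zeta$. Since $n\ge2$,
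\[
p\ol q-\eps=\eps^n\bigl(u(\zeta)-\ol{v(\zeta)}\bigr)+O(\eps^{n+1}),
\]
which gives $n^2$ solutions.

Each of the $n-2$ simple zeros of $q_0$ is a nondegenerate zero of $p_0\ol{q_0}$, and so gives one solution.

Near $z_0$, put $z=c+\eps\xi$. By \eqref{eq:tuned} and $q'(c)=0$,
\[
\eps^{-2}(p\ol q-\eps)\longrightarrow\lambda\xi+\mu\ol\xi^{\,2},\qquad
\lambda=\frac{n}{z_0}\ne0,\quad \mu=\tfrac12z_0^n\,\ol{q_0''(z_0)}\ne0 .
\]
The limit vanishes at $\xi=0$ and at three points of modulus $|\lambda/\mu|$. Its Jacobian equals $|\lambda|^2$ at the first point and $-3|\lambda|^2$ at the other three. This gives four more solutions, for a total of $n^2+(n-2)+4$.
\end{proof}

\begin{remark}
For $n=m=2$ an extremal example can be checked by hand. Consider
\[
(z^2-\sqrt3\,z+1)\,\ol{(z^2+\sqrt3\,z+1)}=\tfrac78 .
\]
For real $z$ this reads $z^4-z^2+\frac18=0$, which has four real roots. For $z=e^{i\theta}$ it reads $\cos^2\theta=\frac{31}{32}$, which gives four non-real solutions.
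\end{remark}

\end{document}
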